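\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\Rd}{\mathtt{R}}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\pred}{pred}
\DeclareMathOperator{\first}{first}
\DeclareMathOperator{\last}{last}

\title{Dynamic Contention Resolution for Matroids:\\
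Optimal Balance with Doubly Logarithmic Recourse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Feldman, Kehne, Levin, and Sarkar introduced dynamic contention resolution
schemes (DCRSs) and showed that every matroid of rank $r$ has one with balance
$1/4-\eps$ and recourse $O_\eps(\log r)$. We improve both parameters: every
matroid has a monotone, polynomial-time DCRS with balance $1-1/e-\eps$ and
recourse $O_\eps(\log\log r)$. The constant $1-1/e$ is optimal even for static
schemes. More generally, this recourse suffices to come within $\eps$ of the
best static balance of each individual matroid.

We also prove that the dependence on the rank cannot be removed. For every
constant balance, some transversal matroids require recourse
$\Omega(2^{\log^* r})$, even if the whole input is known in advance.
\end{abstract}

\section{Introduction}

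A low-recourse algorithm keeps a good solution to a changing problem while
editing that solution rarely. One general way to design such an algorithm is to
maintain a slowly moving fractional solution, which the positive body chasing
algorithm of Bhattacharya, Buchbinder, Levin, and Saranurak~\cite{BBLS} does,
and then to round it without adding much movement.

Feldman, Kehne, Levin, and Sarkar~\cite{FKLS} formalized the rounding step for
packing problems as a \emph{dynamic contention resolution scheme} (DCRS). At
each time, a DCRS sees a fractional point and a random set sampled from it, and
keeps a feasible subset of the sample. It has \emph{balance} $c$ if every
sampled element is kept with probability at least $c$. It has \emph{recourse}
$z$ if the output changes at most $z$ times as much as the sample, in total
expectation. The main theorem of~\cite{FKLS} gives balance $1/4-\eps$ and
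recourse $O(\eps^{-3}\log r)$ for matroids of rank $r$. For partition matroids,
the same paper obtains balance $1-1/e$ and recourse $4$.

This leaves two questions about general matroids. Must a dynamic scheme have
worse balance than a static one? Must its recourse grow with the rank? We show
that the first answer is no. The second answer is yes, but the growth is at most
doubly logarithmic.

\subsection{Our Results}

\begin{theorem}[Matroid DCRS, informal version of Theorem~\ref{thm:main}]
Every matroid of rank $r$ has a monotone DCRS with balance $1-1/e-\eps$ and
recourse $O(\eps^{-5}\log\log(r/\eps))$. For coordinatewise increasing inputs,
the same balance is possible with recourse $O(1/\eps)$.
\end{theorem}

For inputs in the matroid polytope scaled by $b$, the formal theorem improves
the balance $1-b-\eps$ of \cite[Theorem~3.1]{FKLS} to $(1-e^{-b})/b-\eps$. In
fact, it comes within $\eps$ of the best static balance of the given matroid.
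When $\eps$ is very small, a simpler variant with recourse
$O(\eps^{-3}\log(r/\eps))$ attains the same balance (Remark~\ref{rem:log}).

Our second result separates general matroids from partition matroids.

\begin{theorem}[Lower bound, informal version of Theorem~\ref{thm:lower}]
For every constant $c>0$, there are transversal matroids of arbitrarily large
rank $r$ on which every DCRS with balance $c$ has recourse
$\Omega(2^{\log^* r})$.
\end{theorem}

We do not determine where the optimal recourse lies between $2^{\log^* r}$ and
$\log\log r$.

\subsection{Implications}

\paragraph{Competitive recourse.}
Our scheme is monotone, so it can be used in the reductions of~\cite{FKLS} from
dynamic optimization to DCRSs. On $n$ elements, the competitive recourse drops
from $O(\log n\log r)$ to $O(\log n\log\log r)$. The approximation ratios
improve at the same time, as Table~\ref{tab:results} shows.

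\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
Constraint & From \cite{FKLS} & This paper\\
\midrule
Matroid & $1/4-\eps$ & $1-1/e-\eps$\\
Intersection of two matroids & $4/27-\eps$ & $(1-1/e)^2-\eps$\\
$k$-fold union matroid & $1-O(\sqrt{\log(k)/k})$ & $1-O(1/\sqrt{k})$\\
\bottomrule
\end{tabular}
\caption{Approximation ratios for linear objectives, with $\eps$ and $k$ treated
as constants in the recourse. Monotone submodular objectives lose a further
factor $1-1/e$ in both columns.}
\label{tab:results}
\end{table}

\paragraph{Correlated rounding.}
A correlated rounding of stretch $z$ is a random map $A$ from fractional points
to feasible sets that preserves marginals and satisfies
$\E|A(x)\sd A(y)|\le z\|x-y\|_1$. Uniform matroids admit constant
stretch~\cite{CC} (see also~\cite{NRSSVW,AHM}). Theorem~\ref{thm:lower} rules
this out for general matroids, even if marginals may drop by a constant factor.

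\subsection{Techniques and Outline}

Section~\ref{sec:matroid} proves the upper bound. Like the optimal static scheme
of Chekuri, Vondr\'ak, and Zenklusen~\cite{CVZ}, our scheme runs the greedy
algorithm in a random order. The order comes from a \emph{ladder}: each element
has a level, blurred by noise, and an element that is rejected too often is
raised. Promoting such elements is the idea behind the chain of Feldman,
Svensson, and Zenklusen~\cite{FSZ16}, and the use of slack to make the levels
shrink geometrically appears in~\cite{FSZ26,FKLS}. Adding the noise gives the
optimal balance, and a single ladder already handles increasing inputs.

For general inputs, we attach to every dyadic window of time a \emph{core}, the
most overloaded set among everything seen in that window. Treating each of the
$O(\log r)$ window lengths separately, as in the logarithmic method~\cite{BS},
gives logarithmic recourse. Our main technical step is to let one ladder serve
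a whole range of lengths. The mass it fails to serve is controlled by how much
the overload grows across that range, and these increments telescope over
disjoint ranges. We pass the failures to the two halves of the range, in the
manner of van Emde Boas~\cite{vEB}. The recursion has depth $O(\log\log r)$, and
the loss in balance does not accumulate with depth.

Section~\ref{sec:lower} proves the lower bound. It builds a schedule of jobs and
machines by a recursion that exponentiates the size and doubles the number of
forced changes. The recursion uses a hypercube cover, similar to the covers
in~\cite{AGS}, and is inspired by the $\log^*$ lower bound for the private
interior point problem~\cite{BNSV}. Section~\ref{sec:submod} derives the
applications, and Appendix~\ref{sec:poly} gives the polynomial-time
implementation.

\subsection{Other Related Work}

A related logarithmic barrier was recently broken for dynamic edge orientation;
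see Hiken and Wein~\cite{HW}. There are now an $O(\log\log n)$ amortized
bound~\cite{OrientA} and a bound in terms of the iterated
logarithm~\cite{OrientB}. That problem concerns graphs and allows a constant
factor of slack in the outdegree. It also suffices there to construct a good
\emph{offline} sequence, by a theorem of Brodal and Fagerberg~\cite{BF}. We know
of no such reduction for contention resolution. Our construction is directly
online, has slack $\eps$, and does not use these results. We refer
to~\cite{FKLS} for the wider literature on recourse.

\section{Preliminaries}

\paragraph{Basic notation.}
Throughout, $\cM$ is a matroid of rank $r\ge1$ on a ground set $\cN$ of size
$n$, and $P_\cM$ is its independent set polytope. The random set $\Rd(x)$
contains each element $e$ independently with probability $x_e$. We write
$f(A\mid B)=f(A\cup B)-f(B)$ and $x(S)=\sum_{e\in S}x_e$. Logarithms are in
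base $2$.

\paragraph{Dynamic contention resolution.}
An oblivious adversary fixes vectors $x^1,\dots,x^T$. The samples
$R^t\sim\Rd(x^t)$ may be correlated across time in any way, but are independent
of the scheme's coins. With $x^0=0$ and $R^0=I^0=\emptyset$, the marginals force
\begin{equation}\label{eq:sampler}
\E|R^t\sd R^{t-1}|\ge\|x^t-x^{t-1}\|_1 .
\end{equation}
Equality holds for the \emph{threshold sampler}, which compares each coordinate
with a uniform threshold drawn once at the start.

\begin{definition}[\cite{FKLS}]
A $(b,c,z)$-DCRS for $\cM$ receives $x^t\in bP_\cM$ and $R^t$ online, and
outputs independent sets $I^t\subseteq R^t$ such that
$\Pr[e\in I^t]\ge c\,x^t_e$ for all $e$ and $t$, and
\[
\sum_t\E|I^t\sd I^{t-1}|\le z\sum_t\E|R^t\sd R^{t-1}|.
\]
It is \emph{monotone} if, for fixed vectors and earlier samples, enlarging $R^t$
never increases the probability that a given element of $R^t$ is output.
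\end{definition}

\paragraph{The static optimum.}
Define
\[
\kappa_b(\cM)=\inf_{0\ne x\in bP_\cM}\frac{\E[\rank(\Rd(x))]}{\|x\|_1}\le 1 .
\]
Since $|I^t|\le\rank(R^t)$, no scheme has balance above $\kappa_b(\cM)$, even
when $T=1$. By~\cite{CVZ}, $\kappa_b(\cM)\ge(1-e^{-b})/b\ge1-1/e$ for every
matroid and every $b\in(0,1]$. The first inequality is asymptotically tight for
uniform matroids of rank one.

\paragraph{Greedy schemes.}
A \emph{greedy scheme} gives each element a \emph{key} from a fixed ordered set.
The keys at time $t$ depend only on $x^1,\dots,x^t$ and the scheme's coins. The
scheme scans $R^t$ in key order, breaking ties in a fixed way, and outputs every
element that is not spanned by those scanned before it. Its \emph{movement} is
$\sum_t\sum_e x_e^t\Pr[\text{the key of $e$ changes at time $t$}]$.

\begin{lemma}\label{lem:greedy}
Every greedy scheme is monotone. If its movement is at most
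$z\sum_t\|x^t-x^{t-1}\|_1$, then its recourse is at most $2+4z$.
\end{lemma}
\begin{proof}
Inserting an element into the scan cannot cause another element to be accepted,
which gives monotonicity. It also cannot reduce the size of the output, so it
changes the output by at most two elements. Let $D$ be the set of elements whose
keys change at time $t$. We can turn the scan at time $t-1$ into the scan at
time $t$ by at most $|R^t\sd R^{t-1}|+2|R^t\cap D|$ insertions and deletions.
The sets $D$ and $R^t$ are independent, so the claim follows by taking
expectations and using~\eqref{eq:sampler}.
\end{proof}

\section{DCRS for General Matroids}\label{sec:matroid}

This section proves the following theorem.

\begin{theorem}[Matroid DCRS]\label{thm:main}
Let $b\in(0,1]$ and $\eps\in(0,1/4]$. Every matroid $\cM$ of rank $r$ has a
monotone
\[
\bigl(b,\ \kappa_b(\cM)-\eps,\ O(\eps^{-5}\log\log(r/\eps))\bigr)\text{-DCRS}.
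\]
For coordinatewise nondecreasing inputs, it has a monotone DCRS with the same
balance and recourse $O(1/\eps)$.
\end{theorem}

Write $\kappa=\kappa_b(\cM)$. We assume that $1/\eps$ is an integer, at least
$24$, and aim for balance $\kappa-O(\eps)$. We rescale $\eps$ at the end.

Both schemes turn levels into random priorities as follows. Each object $a$
draws an independent uniform $\xi_a\in[0,1)$, once. At \emph{level} $\ell\ge0$,
its \emph{priority} is the unique point of $\xi_a+\mathbb Z$ in $[\ell,\ell+1)$.
Higher priorities are scanned first. The priority is uniform on $[\ell,\ell+1)$
and nondecreasing in $\ell$. A \emph{raise} adds $\eps$ to the level, and
changes the priority with probability $\eps$. Levels will depend only on the
input vectors, and never on the values $\xi_a$.

\subsection{Warm-Up: Increasing Inputs}\label{sec:warmup}

Suppose $x^1\le x^2\le\dots\le x^T$. Every element $e$ starts at level
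$\ell_e=0$. At time $t$, let $q_e$ be the probability, over the priorities and
the sample, that $e$ is not spanned by the higher-priority elements of
$\Rd(x^t)$. While some $e$ with $x_e^t>0$ has $q_e<\kappa-2\eps$, we raise it.
When this loop ends, the greedy scheme has balance $\kappa-2\eps$.

\begin{lemma}
At every moment of time step $t$, we have
$\sum_e x^t_e\ell_e\le\|x^t\|_1/\eps$.
\end{lemma}
\begin{proof}
Just after $e$ is raised, $q_e\le\kappa-\eps$. Raising other elements and
increasing $x$ can only lower $q_e$. Hence $q_e\le\kappa-\eps$ whenever
$\ell_e>0$.

For an integer $j\ge0$, let $n_j=x^t(\{e:\ell_e\ge j\})$. The elements of
priority at least $j+1$ form a prefix $S$ of the order, and
$\{e:\ell_e\ge j+1\}\subseteq S\subseteq\{e:\ell_e>j\}$. Greedy accepts exactly
$\rank(\Rd(x^t)\cap S)$ elements of $S$. Therefore
\[
\kappa\, n_{j+1}\le\E[\rank(\Rd(x^t)\cap S)]
\le\sum_{e:\ell_e>j}x^t_eq_e\le(\kappa-\eps)n_j .
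\]
Thus $n_{j+1}\le(1-\eps)n_j$, and
$\sum_e x^t_e\ell_e\le\sum_{j\ge0}n_j\le\|x^t\|_1/\eps$.
\end{proof}

The lemma shows that the loop terminates. Applied to the final levels, it also
bounds the movement by $\sum_e x_e^T\ell_e\le\|x^T\|_1/\eps$. By
Lemma~\ref{lem:greedy}, the recourse is at most $2+4/\eps$.

\subsection{The Fully Dynamic Scheme}\label{sec:scheme}

We first solve an ordering problem for submodular functions.
Section~\ref{sec:params} reduces contention resolution to it.

\paragraph{The ordering problem.}
There is a finite set of \emph{tokens}, with masses $m_a>0$ that sum to $M$.
A monotone submodular function $f$ on the tokens satisfies $f(\emptyset)=0$ and
$f(\{a\})\le m_a$. There are $L=2^h$ steps, where $h=2^d-1$. Each token is
\emph{live} during an interval of steps. At step $t$ we learn the live set
$E_t$, and we may evaluate $f$ on the tokens seen so far. For a known
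$\gamma\in(3\eps,1]$, we are promised that
\begin{equation}\label{eq:promise}
f(S)\ge\gamma\, m(S)\qquad\text{for every $t$ and every $S\subseteq E_t$.}
\end{equation}
We must give keys to the live tokens. Let $\pred_t(a)$ be the set of live tokens
ordered before $a$ at step $t$.

\begin{proposition}\label{prop:order}
There is an online algorithm for the ordering problem such that
\begin{enumerate}
\item[(a)] $\E[f(a\mid\pred_t(a))]\ge(\gamma-3\eps)m_a$ for all $t$ and all
$a\in E_t$;
\item[(b)] $\sum_t\sum_{a\in E_t}m_a\Pr[\text{$a$ gets a new key at step $t$}]
=O(\eps^{-4}(d+1)M)$.
\end{enumerate}
\end{proposition}

\paragraph{Cores.}
Put $\lambda=\gamma-\eps$, and define the \emph{overload} of a set by
$\phi(S)=\lambda m(S)-f(S)$. This function is supermodular. Its maximizers among
the subsets of a set $A$ are therefore closed under union, and we call the
largest one the \emph{core} of $A$. Cores grow with $A$. Indeed, if $U$ and $U'$
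are the cores of sets $A\subseteq A'$, then
$\phi(U\cup U')\ge\phi(U')+\phi(U)-\phi(U\cap U')\ge\phi(U')$, so
$U\subseteq U'$.

For $0\le j\le h$, split the steps into consecutive \emph{windows of scale $j$},
each of length $2^j$. If $t$ lies in the scale-$j$ window $J$, let $U_j(t)$ be
the core of $\bigcup_{s\in J,\,s\le t}E_s$. Write $U(J)$ for its value at the
last step of $J$, and $\psi(J)=\phi(U(J))$. By~\eqref{eq:promise}, $U_j(t)$ is
empty at the first step of a window. It grows during the window, and
\[
\emptyset=U_0(t)\subseteq U_1(t)\subseteq\dots\subseteq U_h(t).
\]
The \emph{class} of a live token $a$ at step $t$ is the largest $j$ with
$a\notin U_j(t)$.

\paragraph{Ladders.}
Repeatedly halving the set of classes $\{0,\dots,h\}$ gives a binary tree of
depth $d$, whose nodes we call \emph{ranges}. For each range $[i,j]$ and each
window $J$ of scale $j$, we keep a \emph{ladder} $(i,J)$. It stores a level for
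every token, initially $0$, and is used during $J$. Set $H=96/\eps^2$. If $i<j$,
a token that reaches level $H$ is permanently \emph{expelled} from the ladder,
and its priority there becomes $+\infty$. If $i=j$, the ladder has no cap and
expels nobody.

At step $t\in J$, the ladder is given a set $C$ of \emph{clients}. These are
live tokens with classes in $[i,j]$. For a client $a$ that is not expelled,
define
\[
y_a=\E\Bigl[f\bigl(a\bigm| U_i(t)\cup
\{a'\in C: a'\text{ has higher priority than $a$ in this ladder}\}\bigr)\Bigr].
\]
At each step we start with an empty order and call \textsc{Serve}$(0,h,E_t)$.

\begin{algorithm}[ht]
\caption{\textsc{Serve}$(i,j,C)$ at step $t$}
\begin{algorithmic}[1]
\State Use the ladder $(i,J)$, where $J$ is the scale-$j$ window containing $t$.
\While{some $a\in C$ is not expelled and has $y_a<(\lambda-2\eps)m_a$}
  \State Raise such an $a$, chosen by a fixed rule.
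\EndWhile
\If{$i<j$}
  \State Let $[i,k]$ and $[k+1,j]$ be the two halves of $[i,j]$.
  \State \textsc{Serve}$(i,k,\{a\in C: a\text{ is expelled and has class}\le k\})$.
  \State \textsc{Serve}$(k+1,j,\{a\in C: a\text{ is expelled and has class}>k\})$.
\EndIf
\State Append the clients that are not expelled, in decreasing priority.
\end{algorithmic}
\end{algorithm}

Each live token is appended by exactly one ladder, where we say it
\emph{settles}. Its key is that ladder's range together with its priority there.
Keys are compared first by the postorder of the ranges and then by decreasing
priority. Lemma~\ref{lem:ladder} will show that the loop terminates.

\subsection{Balance}

\begin{proof}[Proof of Proposition~\ref{prop:order}(a)]
Suppose $a$ settles at the range $[i,j]$, and consider a token ordered before
$a$. If it settles at the same range, it is a client of higher priority. If it
settles at a descendant range, it is an expelled client, and again has higher
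priority. Otherwise it settles at a range to the left of $[i,j]$. Its class is
then below $i$, so it lies in $U_i(t)$. By submodularity and the stopping rule,
$\E[f(a\mid\pred_t(a))]\ge y_a\ge(\lambda-2\eps)m_a$.
\end{proof}

\subsection{Recourse}

Fix a window $J$ of scale $j$ and a scale $i\le j$. Call the scale-$i$ windows
$B_1,\dots,B_w$ inside $J$, in chronological order, the \emph{blocks}. Define
\[
Z_p=U(B_p),\qquad V_p=Z_1\cup\dots\cup Z_p,\qquad
\Delta=\Delta(i,J)=\psi(J)-\sum_{p=1}^w\psi(B_p),
\]
with $V_0=\emptyset$. We will bound the work of the ladder $(i,J)$ in terms of
$\Delta$.

Write $\mu_f(A,B)=f(A)+f(B)-f(A\cup B)$. For monotone submodular $f$, this
quantity is at least $f(A\cap B)$. It is also nondecreasing in each argument,
because it is symmetric and equals $f(A)-f(A\mid B)$. Our first lemma says that
if $\Delta$ is small, then the cores of the blocks barely interact.

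\begin{lemma}\label{lem:overlap}
We have $0\le\sum_p\mu_f(V_{p-1},Z_p)=\sum_pf(Z_p)-f(V_w)\le\Delta/\eps$.
Moreover, every set $A$ of tokens satisfies
$\sum_p m(A\cap Z_p)\le m(A)+\Delta/\eps$.
\end{lemma}
\begin{proof}
Let $O_p=V_{p-1}\cap Z_p$ and $\mu_p=\mu_f(V_{p-1},Z_p)$. Every token of $O_p$
is live both before and during $B_p$, so all of $O_p$ is live at the first step
of $B_p$. Hence $\mu_p\ge f(O_p)\ge\gamma m(O_p)$. Since $\lambda=\gamma-\eps$
and $\gamma\le1$,
\[
\phi(V_p)-\phi(V_{p-1})-\phi(Z_p)=\mu_p-\lambda m(O_p)
\ge\eps\max\{\mu_p,\,m(O_p)\}.
\]
The left sides sum to $\phi(V_w)-\sum_p\psi(B_p)\le\Delta$. So $\sum_p\mu_p$ and
$\sum_pm(O_p)$ are both at most $\Delta/\eps$. The last claim follows because
the sets $Z_p\setminus O_p$ are disjoint.
\end{proof}

A \emph{list} is a sequence of distinct tokens $a_1,a_2,\dots$ together with
steps $t_1\le t_2\le\cdots$ in $J$, such that
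$a_q\in E_{t_q}\setminus U_i(t_q)$. The \emph{gain} of its $q$th entry is
\[
g_q=\lambda m_{a_q}-f\bigl(a_q\bigm|U_i(t_q)\cup\{a_1,\dots,a_{q-1}\}\bigr).
\]
At a step in $B_p$, we call a token \emph{old} if it lies in $V_{p-1}$, and
\emph{fresh} otherwise. An entry is old or fresh according to the status of
$a_q$ at step $t_q$.

\begin{lemma}\label{lem:gain}
Let $F$ be the set of tokens in the fresh entries of a list. Then
\[
\sum_{q\text{ fresh}}g_q\le\Delta
\qquad\text{and}\qquad
\sum_{q\text{ old}}g_q\le2\Delta/\eps+2m(F).
\]
\end{lemma}
\begin{proof}
\emph{Fresh entries.}
We grow a set $S$, starting from $\emptyset$. At each step $t\in J$, we first
add $U_i(t)$, and then add the fresh entries of step $t$ one at a time.

Consider the addition of $U_i(t)$, where $t\in B_p$. If $t$ is the first step of
$B_p$, nothing is added. Otherwise, each token of $S\cap U_i(t)$ was live before
step $t$, and was also live at some step of $B_p$ up to $t$. Lifetimes are
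intervals, so it was live at some step of $B_p$ before $t$. Thus
$\phi(S\cap U_i(t))\le\phi(U_i(t-1))$, and supermodularity gives
\[
\phi(S\cup U_i(t))-\phi(S)\ge\phi(U_i(t))-\phi(U_i(t-1)).
\]
Over the block $B_p$, these additions increase $\phi(S)$ by at least
$\psi(B_p)$.

Now consider a fresh entry $a_q$. It is not yet in $S$. The set $S$ contains
$U_i(t_q)$ and every earlier entry, since the old entries lie in cores of
earlier blocks. Adding $a_q$ therefore increases $\phi(S)$ by at least $g_q$.
At the end $\phi(S)\le\psi(J)$, which proves the first inequality.

\emph{Old entries.}
Let $G_p\subseteq V_{p-1}$ be the set of old entries up to the end of $B_p$. Put
$G_0=\emptyset$, $G=G_w$, and $f'=f(\,\cdot\mid F)$. The marginal in an old gain
from block $B_p$ only shrinks if we also condition on $Z_p\cup F$. So the
marginals of the old entries of this block sum to at least
\[
f'(G_p\cup Z_p)-f'(G_{p-1}\cup Z_p)
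\ge f'(G_p)-f'(G_{p-1})-\mu_{f'}(V_{p-1},Z_p).
\]
By Lemma~\ref{lem:overlap},
\[
\sum_p\mu_{f'}(V_{p-1},Z_p)=\sum_pf'(Z_p)-f'(V_w)\le\Delta/\eps+f(F).
\]
Also $f'(G)\ge f(G)-f(F)$ and $f(F)\le m(F)$. Hence the marginals of all old
entries sum to at least $f(G)-\Delta/\eps-2m(F)$.

It remains to bound $f(G)$ from below. Partition $G$ into the sets
$Y_p=G\cap(Z_p\setminus V_{p-1})$. A token of $Y_p$ is live during $B_p$ and is
listed in a later block. So all of $Y_p$ is live at the last step of $B_p$, and
\eqref{eq:promise} applies to it. Using Lemma~\ref{lem:overlap} again,
\[
f(G)=\sum_p\bigl(f(Y_p)-\mu_f(G\cap V_{p-1},Y_p)\bigr)
\ge\gamma m(G)-\Delta/\eps .
\]
Since $\lambda\le\gamma$, the second inequality follows.
\end{proof}

Now let $(i,J)$ be a ladder. Let $N$ be the total mass of the tokens that are
ever its clients, and let $X$ be the set of tokens it expels. A raise of $a$ has
\emph{weight} $\eps m_a$, and $W$ denotes the total weight of the ladder's
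raises.

\begin{lemma}\label{lem:ladder}
Every ladder satisfies $W\le(5H\Delta+16N)/\eps^2$ and
$m(X)\le5\Delta/\eps^2+N/6$.
\end{lemma}
\begin{proof}
Suppose first that $i<j$. For each threshold $s\in[1,H]$, list the tokens in the
order in which their priorities first become at least $s$. This is a random
list, and each of its entries is created by a raise.

Consider a raise of $a$ from level $\ell$ at step $t$. Let $S_s$ be the set of
other tokens with priority at least $s$ at that moment, and put
$y(s)=\E[f(a\mid U_i(t)\cup S_s)]\in[0,m_a]$. The raise creates an entry of the
list for $s$ with probability
$\int_\ell^{\ell+\eps}\mathbf 1[u<s<u+1]\,du$. This event depends only on
$\xi_a$, while $S_s$ does not depend on $\xi_a$. The expected gain due to this
raise, integrated over $s\in[1,H]$, is therefore
\begin{equation}\label{eq:raise}
\int_\ell^{\ell+\eps}\int_{[u,u+1]\cap[1,H]}
\bigl(\lambda m_a-y(s)\bigr)\,ds\,du .
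\end{equation}
This is always at least $-\eps m_a$.

Call the raise \emph{inner} if $1\le\ell\le H-1-\eps$. In that case, for every
$u\in[\ell,\ell+\eps]$, we have $[u,u+1]\subseteq[1,H]$ and
\[
\int_u^{u+1}y(s)\,ds\le\int_\ell^{\ell+1}y(s)\,ds+\eps m_a
\le y_a+\eps m_a\le(\lambda-\eps)m_a .
\]
The middle inequality holds because $S_s$ contains every other client of
priority above $s$. Thus \eqref{eq:raise} is at least $\eps^2m_a$ for an inner
raise. The raises that are not inner have total weight at most $2N$.

Let $W_1$ and $W_2$ be the total weights of the raises of tokens that are fresh
and old, respectively, when raised. By the above, the integrated expected gain
of the fresh entries is at least $\eps(W_1-2N)-2N\ge\eps W_1-4N$. For the old
entries it is at least $\eps W_2-4N$. The integrated expected mass of the fresh
entries is at most $W_1$. Lemma~\ref{lem:gain} now gives
\begin{equation}\label{eq:W}
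\eps W_1-4N\le H\Delta,\qquad \eps W_2-4N\le2H\Delta/\eps+2W_1 .
\end{equation}
Hence $W=W_1+W_2\le(5H\Delta+16N)/\eps^2$. The bound on $m(X)$ follows from
$H\,m(X)\le W$ and $H=96/\eps^2$.

If $i=j$, then $\Delta=0$ and $X=\emptyset$. Apply the same argument to any
finite prefix of the raises, with $H$ replaced by an integer above all levels
reached. This bounds the weight of the prefix by $16N/\eps^2$. In particular,
there are only finitely many raises.
\end{proof}

A token can also get a new key by settling in another ladder. Say that a token
\emph{enters} a ladder at step $t$ if it is a client at step $t$ but not at step
$t-1$.

\begin{lemma}\label{lem:entries}
The mass entering a ladder, counted with multiplicity, is at most
$2N+\Delta/\eps$.
\end{lemma}
\begin{proof}
A live token is a client of $(i,J)$ exactly when its class lies in $[i,j]$ and
it is expelled from the current ladders of all proper ancestors of $[i,j]$.
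Those ladders are the same throughout $J$, and expulsion is permanent. Having
class at most $j$ also persists during $J$, since either $j=h$ or $U_{j+1}(t)$
grows during $J$. So a live token can stop being a client only by joining
$U_i(t)$, where it stays until the block ends. Every repeated entry of a token
$a$ thus occurs at the first step of a block $B_{p+1}$ with $a\in Z_p$. The
bound follows from Lemma~\ref{lem:overlap}, with $A$ the set of all clients.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:order}(b)]
Let $\Psi_j$ be the sum of $\psi(J)$ over the windows of scale $j$. Since
$\Delta\ge0$ always, $0=\Psi_0\le\Psi_1\le\dots\le\Psi_h\le M$. The values
$\Delta$ of the ladders of a range $[i,j]$ sum to $\Psi_j-\Psi_i$. Ranges of
equal depth are disjoint, so
\begin{equation}\label{eq:telescope}
\text{the values $\Delta$ of all ladders at one depth sum to at most $M$.}
\end{equation}

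Let $N_\delta$ be the sum of $N$ over the ladders at depth $\delta$. Consider a
ladder $(i,J)$ whose range has halves $[i,k]$ and $[k+1,j]$. The ladder
$(k+1,J)$ of the upper half has all its clients in $X$. A ladder $(i,K)$ of the
lower half, with $K\subseteq J$, has all its clients in $X\cap U(K^+)$, where
$K^+$ is the window of scale $k+1$ containing $K$. Each $K^+$ contains two such
windows $K$. By Lemma~\ref{lem:overlap}, the values $N$ of all these child
ladders sum to at most $3m(X)+2\Delta(k+1,J)/\eps$. Lemma~\ref{lem:ladder}
and~\eqref{eq:telescope} now give
\[
N_{\delta+1}\le N_\delta/2+17M/\eps^2 .
\]
As $N_0\le M$, we get $N_\delta\le34M/\eps^2$ for every $\delta$.

Suppose a token settles in a ladder at step $t$ without entering it at that
step. Then it was a client at step $t-1$ and was not yet expelled, so it settled
there at step $t-1$ too. Every new key is therefore due to an entry or a raise.
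A raise changes the priority with probability $\eps$. So the left side of (b) is
at most the sum of $W+2N+\Delta/\eps$ over all ladders. At each of the $d+1$
depths, this sum is $O((HM+N_\delta)/\eps^2)=O(M/\eps^4)$.
\end{proof}

\subsection{The Reduction and the Choice of Parameters}\label{sec:params}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Section~\ref{sec:warmup} handles increasing inputs. For general inputs, we build
a greedy scheme from Proposition~\ref{prop:order}.

\emph{Tokens.}
Each element $e$ has a reference value $\bar x_e$, initially $0$. Whenever
$x_e^t\notin[\bar x_e/(1+\eps),(1+\eps)\bar x_e]$, we retire the token of $e$,
if it has one, and set $\bar x_e=x_e^t$. If $x_e^t>0$, we then create a token
for $e$ of mass $\min\{1,(1+\eps)x_e^t\}$. Thus $e$ has a live token $a$ exactly
when $x_e^t>0$, and in that case
\begin{equation}\label{eq:mass}
x_e^t\le m_a\le(1+\eps)^2x_e^t .
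\end{equation}
When a token is created, its coordinate has moved by at least
$\eps x_e^t/(1+\eps)$ since the reference value was last set. The total mass of
all tokens is therefore
\[
M_{\rm all}\le\frac4\eps\sum_t\|x^t-x^{t-1}\|_1 .
\]

For a set $S$ of tokens, sample each $a\in S$ independently with probability
$m_a$, and let $f(S)$ be the expected rank of the elements of the sampled
tokens. This function is monotone and submodular. If $a\notin S$ is a token of
$e$, then $f(a\mid S)/m_a$ is the probability that the sample from $S$ does not
span $e$. By~\eqref{eq:mass} and the definition of $\kappa$, the
promise~\eqref{eq:promise} holds with
$\gamma=\kappa/(1+\eps)^2\ge\kappa-2\eps$.

\emph{Checkpoints.}
An element uses the key of its live token, and elements without a token go last.
New tokens wait in a \emph{buffer} at the front of the order, keyed by creation
time. When the mass created since the previous checkpoint exceeds $\eps$, the
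current time becomes a \emph{checkpoint}. We then empty the buffer, give the
live tokens to the ordering algorithm as its next step, and adopt the keys it
returns. Between checkpoints, tokens keep their keys.

Let $d$ be the least integer with $L=2^{2^d-1}\ge r/\eps$, so that
$d+1=O(\log\log(r/\eps))$. We start a new run of the ordering algorithm after
every $L$ checkpoints. For the analysis, pad the last run with empty steps.

\emph{Balance.}
Whenever we produce an output, the buffer has mass at most $\eps$. It therefore
contributes an element to $R^t$ with probability at most $\eps$. In particular,
a sampled element in the buffer is accepted with probability at least $1-\eps$.

Now let $e$ have a token $a$ outside the buffer. Its predecessors outside the
buffer are among its predecessors at the last checkpoint. By~\eqref{eq:mass},
each of them is sampled with probability at most its mass. So
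Proposition~\ref{prop:order}(a) shows that the sampled ones fail to span $e$
with probability at least $\gamma-3\eps$. Whether $e$ is spanned by its sampled
predecessors is independent of whether $e\in R^t$. A union bound with the buffer
gives balance $\gamma-4\eps\ge\kappa-6\eps$.

\emph{Recourse and monotonicity.}
The tokens that a run shares with earlier runs are live at its first checkpoint,
so their mass is at most $(1+\eps)^2r\le4r$. Each completed run accounts for the
creation of mass at least $L\eps\ge r$. The values $M$ of all runs thus sum to
at most $5M_{\rm all}$. By~\eqref{eq:mass} and
Proposition~\ref{prop:order}(b), the movement is at most
\[
M_{\rm all}+O\bigl(\eps^{-4}(d+1)M_{\rm all}\bigr)
=O\bigl(\eps^{-5}\log\log(r/\eps)\bigr)\sum_t\|x^t-x^{t-1}\|_1 .
\]
Lemma~\ref{lem:greedy} gives the recourse bound and monotonicity. Finally,
running both schemes with $1/\lceil6/\eps\rceil$ in place of $\eps$ gives the
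stated balance.
\end{proof}

\begin{remark}\label{rem:log}
One can skip the recursion and make every token of class $j$ a client of the
uncapped ladder of range $[j,j]$. The balance proof is unchanged. For $j<h$, the
clients of a ladder $(j,J)$ lie in $U(J^+)$, where $J^+$ is the window of scale
$j+1$ containing $J$. Lemma~\ref{lem:overlap}, applied to the window of all $L$
steps, shows that the values $N$ at each scale sum to $O(M/\eps)$. These ladders
have a single block, so no token is old, and \eqref{eq:W} gives $W\le4N/\eps$.
The bound in Proposition~\ref{prop:order}(b) becomes $O(\eps^{-2}(h+1)M)$, and
the recourse becomes $O(\eps^{-3}\log(r/\eps))$.
\end{remark}

\section{Impossibility of Constant Recourse}\label{sec:lower}

\begin{theorem}[Lower bound]\label{thm:lower}
For all $b,c\in(0,1]$ there is $\alpha>0$ such that the following holds for all
sufficiently large $n$. There are a transversal matroid $\cM$ on at most $n$
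elements and vectors $x^1,\dots,x^T\in bP_\cM$, not all zero, such that all
random independent sets $I^1,\dots,I^T$ with $\Pr[e\in I^t]\ge c\,x_e^t$ satisfy
\[
\sum_t\E|I^{t-1}\setminus I^t|\ge
\alpha\,2^{\log^*n}\sum_t\|x^t-x^{t-1}\|_1 .
\]
In particular, every $(b,c,z)$-DCRS for $\cM$ has $z\ge\alpha\,2^{\log^*n}$.
\end{theorem}

The last sentence follows by using the threshold sampler. We first construct a
schedule of jobs, and then turn it into a matroid.

\subsection{A Schedule with Many Tests}

A \emph{schedule of order $K$} has a finite set $\cJ$ of jobs and a set of
machines, each with a \emph{type} in $\{0,\dots,K\}$. A job $u$ is live during
an interval $[\first(u),\last(u)]$ of positive integers. It has one machine
$v_i(u)$ of each type $i$. The schedule is \emph{feasible} if at every time each
live job can be assigned one of its machines, with no machine used twice.

A \emph{test} consists of a time, a type $i$, and a set $S$ of jobs live at that
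time. It is \emph{$\eta$-crowded} if the jobs of $S$ together have at most
$\eta|S|$ machines of types other than $i$. When $\eta$ is small, such a test
forces most of its jobs onto their machines of type $i$.

Define sequences of types by letting $\sigma_0$ be empty and
$\sigma_{K+1}=(\sigma_K,K+1,\sigma_K)$. Each $\sigma_K$ is a palindrome of
length $2^K-1$.

\begin{lemma}\label{lem:schedule}
Let $D$ be a positive integer, and let $N_0=2D$ and $N_{K+1}=N_K2^{N_K}$. For
every $K\ge0$, there are a feasible schedule of order $K$ with $N_K$ jobs and a
family of $(3/D)$-crowded tests with the following property. The tests
containing any given job occur at distinct times, and their types, in
chronological order, form $\sigma_K$.
\end{lemma}
\begin{proof}
Put $\eta_K=(3-2^{1-K})/D$, and note that $N_K\ge2^{K+1}D$. We also prove, by
induction, that there are at most $\eta_KN_K$ machines, and that every test is
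$\eta_K$-crowded and has at least $2^KD$ jobs. For $K=0$, take $2D$ jobs with
disjoint lifetimes, one machine, and no tests.

\emph{Jobs and machines.}
Take a schedule of order $K$ with times $1,\dots,T$. The new jobs are the pairs
$(u,\omega)$ with $u\in\cJ$ and $\omega\in\{0,1\}^{\cJ}$. Their machines are
\[
v_i(u,\omega)=(v_i(u),\omega)\quad\text{for }i\le K,
\qquad v_{K+1}(u,\omega)=\omega\oplus\mathbf 1_u ,
\]
where $\omega\oplus\mathbf 1_u$ is $\omega$ with coordinate $u$ flipped. There
are at most $(\eta_KN_K+1)2^{N_K}\le\eta_{K+1}N_{K+1}$ machines.

\emph{Lifetimes.}
For $0\le s\le T$, let $[\omega]_s$ be the set of vectors that agree with
$\omega$ on all jobs $u$ with $\first(u)>s$. Regard these sets as the nodes at
height $s$ of a rooted tree, in which $[\omega]_{s+1}$ is the parent of
$[\omega]_s$. The leaves are the singletons $[\omega]_0$. Traverse the tree
depth first. Each entry to a node and each exit from a node is one new time
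step. The job $(u,\omega)$ is live from the entry to $[\omega]_{\last(u)}$
through the exit from that node.

\emph{Feasibility.}
Fix an assignment for each old time. Consider the entry to or exit from a node
$\nu$, and fix $\omega^*\in\nu$. Let $s(\omega)$ be the height of the lowest
common ancestor of $\nu$ and $[\omega]_0$. Then $(u,\omega)$ is live exactly
when $s(\omega)\le\last(u)$. We assign the live jobs in two ways.

If $\first(u)\le s(\omega)$, then $u$ is live at the old time $s(\omega)$, where
it is assigned some machine $v$. Give $(u,\omega)$ the machine $(v,\omega)$.
These machines are distinct, since jobs with the same $\omega$ use the same old
assignment.

If $\first(u)>s(\omega)$, give $(u,\omega)$ the machine
$\omega'=\omega\oplus\mathbf 1_u$. The vectors $\omega$ and $\omega^*$ agree on
all jobs that start after $s(\omega)$. So $u$ is the unique latest-starting job
on which $\omega'$ and $\omega^*$ differ. Hence $\omega'$ determines
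$(u,\omega)$, and these machines are distinct too.

\emph{Tests.}
Take an old test with job set $S$ at time $s$, and a node $\nu$ at height $s$.
Place two tests of the same type with job set $S\times\nu$, one at the entry to
$\nu$ and one at the exit. These jobs are live because $s\le\last(u)$ for
$u\in S$. Since $\first(u)\le s$, their machines of type $K+1$ all lie in $\nu$,
and $|\nu|\ge2$. Each of the two tests therefore has at least $2^{K+1}D$ jobs.
Its number of machines of other types is at most
$(\eta_K|S|+1)|\nu|\le\eta_{K+1}|S\times\nu|$.

In addition, at the entry to each leaf $\{\omega\}$, place a test of type $K+1$
with job set $\cJ\times\{\omega\}$. It has $N_K\ge2^{K+1}D$ jobs and is
$\eta_K$-crowded.

The job $(u,\omega)$ meets the tests of $u$ in reverse order as the traversal
descends to $\{\omega\}$. It then meets one test of type $K+1$, and then the
tests of $u$ in their original order. Its sequence of types is $\sigma_{K+1}$.
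\end{proof}

\subsection{From Schedules to Matroids}

We replace each job by a few elements, so that each type of test separates a
different pair of them.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $q=\lceil4/(bc)\rceil$, $Q=\binom q2$, and $D=12\cdot2^Q$. Apply
Lemma~\ref{lem:schedule} with the largest $K$ for which $qN_K\le n$, and write
$N=N_K$. For large $n$ we have $K\ge Q$. Since $4N_{k+1}\le2^{4N_k}$ for all
$k$, we also have $K\ge\log^*n-O_{b,c}(1)$.

Number the pairs of $[q]$ from $1$ to $Q$. For $i\in[Q]$, let
$\pi_i:[q]\to[q]$ identify the two members of pair $i$ and no others. For the
remaining types, let $\pi_i$ be the identity. The ground set is $\cJ\times[q]$.
The element $(u,p)$ is adjacent to the \emph{slots} $(v_i(u),\pi_i(p))$ for
$0\le i\le K$. A set is independent if it can be matched into the slots.

Let $x^t$ equal $b/2$ on the elements of live jobs and $0$ elsewhere. The
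schedule is feasible and every $\pi_i$ is at most two-to-one, so the live
elements split into two independent sets. Hence $x^t\in bP_\cM$. Each coordinate
rises once and falls at most once, so $\sum_t\|x^t-x^{t-1}\|_1\le qN$.

Consider a test of type $i\in[Q]$ with job set $S$ at time $t$. A job of $S$
\emph{clashes} if both of its elements from pair $i$ lie in $I^t$. Suppose $k$
jobs clash. Their $2k$ clashing elements are adjacent to at most $k$ slots of
type $i$, and to at most two slots on each machine of another type. These
elements can be matched, so $2k\le k+6|S|/D$. Each job lies in fewer than $2^K$
tests. The total number of clashes is therefore always at most
\[
(6/D)\,2^KN=2^{K-Q}N/2 .
\]

The sequence $\sigma_K$ contains $2^{K-Q}$ disjoint contiguous copies of
$\sigma_Q$. For each job these define disjoint time intervals, or
\emph{periods}, running from the first test of a copy to its last test. Suppose
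the output contains $k$ elements of the job at the start of a period, and $k'$
of them remain throughout the period. Every type in $[Q]$ is tested during the
period, so the job clashes at least $\binom{k'}2\ge k'-1$ times. Moreover,
$k-k'$ of its elements are removed. The period thus contains at least $k-1$
clashes and removals for this job.

The assumption on marginals gives $\E[k]\ge cqb/2\ge2$. Summing over all
$2^{K-Q}N$ periods and subtracting the clashes leaves at least $2^{K-Q}N/2$
removals in expectation. This is at least $2^{K-Q-1}/q$ times
$\sum_t\|x^t-x^{t-1}\|_1$, and $2^{K-Q-1}/q=\Omega_{b,c}(2^{\log^*n})$.
\end{proof}

\section{Applications to Submodular Optimization}\label{sec:submod}

In the dynamic problem of~\cite{FKLS}, each update specifies a set of available
elements and a nonnegative monotone submodular objective. Let $\mathrm{Opt}^t$
be the best value of a feasible set of available elements at time $t$. Let
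$\mathrm{Rec}^\beta$ be the least recourse of an offline sequence of such sets
with values at least $\beta\,\mathrm{Opt}^t$. We use two results from that
paper.
\begin{itemize}
\item By \cite[Theorem~6.1]{FKLS}, monotone $(1,c_i,z_i)$-DCRSs for several
constraints give a monotone $(1,\prod_ic_i,\sum_iz_i)$-DCRS for their
intersection.
\item By \cite[Theorem~7.1]{FKLS}, a monotone $(1,c,z)$-DCRS gives an online
algorithm with expected recourse
$O(z\eps^{-1}\log(n/\eps))\,\mathrm{Rec}^\beta$. Its expected value at time $t$
is at least $(1-\eps)c\beta\,\mathrm{Opt}^t$ for linear objectives, and at least
$1-1/e$ times this for monotone submodular objectives.
\end{itemize}
Combining these with Theorem~\ref{thm:main} for $b=1$ gives the following.

\begin{corollary}
Fix $p$ and $\eps>0$, and let the constraint be the intersection of matroids
$\cM_1,\dots,\cM_p$ of rank at most $r$, where $r\ge4$. For every
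$\beta\in(0,1]$, there is an online algorithm with expected recourse
$O(\log n\log\log r)\,\mathrm{Rec}^\beta$ and expected value at least
$(\prod_i\kappa_1(\cM_i)-\eps)\,\beta\,\mathrm{Opt}^t$ for linear objectives.
For monotone submodular objectives, the value guarantee is multiplied by
$1-1/e$.
\end{corollary}

The first two rows of Table~\ref{tab:results} follow from $\kappa_1\ge1-1/e$.
For the last row, Chekuri, Song, and Zhang~\cite{CSZ} proved that the $k$-fold
union of any matroid has $\kappa_1\ge1-O(1/\sqrt k)$, and we take
$\eps=\Theta(1/\sqrt k)$.

\appendix
\section{Implementation in Polynomial Time}\label{sec:poly}

We assume an independence oracle and unit-cost arithmetic.

\begin{proposition}
Given a number $\kappa$ with $1-1/e\le\kappa\le\kappa_b(\cM)$, such as
$(1-e^{-b})/b$, there is a monotone DCRS with balance $\kappa-\eps$ and recourse
$O(\eps^{-5}\log\log(r/\eps))$ that takes time $\mathrm{poly}(n,1/\eps)$ per
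step.
\end{proposition}
\begin{proof}
Section~\ref{sec:matroid} uses $\kappa$ only as a lower bound on
$\kappa_b(\cM)$. We make three changes to its scheme, which remains a greedy
scheme.

First, tokens of mass below $\eps/n$ stay in the buffer for their whole lives.
This adds at most $\eps$ to the mass of the buffer. A run of the ordering
algorithm now sees at most $nL$ tokens, each of mass at least $\eps/n$, and
$L\le2(r/\eps)^2$.

Second, in each run let $\hat f$ be the average rank over independent samples,
where the coins of a token are tossed when it first appears. This function is
monotone and submodular. By Hoeffding's inequality and a union bound over
$2^{nL}$ sets, polynomially many samples ensure $|\hat f-f|\le\eps^2/n$
everywhere, except with probability $\eps/(2L)$. In that case
$\hat f/(1+\eps)$ is a valid input to the ordering problem with $\gamma$ reduced
by $2\eps$, and its marginals are within $O(\eps)m_a$ of those of $f$. We use it
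in place of $f$, and compute the cores by submodular
minimization~\cite{Schrijver}.

Third, we estimate each $y_a$ to within $\eps m_a$, using independent copies of
the priorities. We raise $a$ when the estimate is below $(\lambda-3\eps)m_a$.
Condition on $\hat f$ and on the estimates, which are independent of the actual
priorities. While all of them are accurate, every raise satisfies
$y_a<(\lambda-2\eps)m_a$. This is the only property of raises that the recourse
analysis uses. Each loop ends with $y_a\ge(\lambda-4\eps)m_a$, which costs
another $O(\eps)$ in balance.

Every raise has weight at least $\eps^2/n$, and an accurate run has total weight
$O(\eps^{-4}(d+1)nL)$. So an accurate run makes polynomially many raises and
estimates. Polynomially many samples therefore make all estimates accurate,
except with probability $\eps/(2L)$. If the bound on the number of raises is
exceeded, we freeze all levels until the run ends.

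A run fails with probability at most $\eps/L$, which costs at most $\eps$ in
balance. Even a failed run changes keys only at its $L$ checkpoints. Failures
thus add at most $\eps M$ to the expected movement of a run with token mass $M$.
Rescaling $\eps$ completes the proof.
\end{proof}

\end{document}
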